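\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Concordance torsion of anisotropic knots modulo the solvable filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the anisotropic knots whose Alexander polynomials have no cyclotomic factor generate a copy of $\Z^\infty\oplus\Z_2^\infty$ in the quotient of the concordance group by the intersection of the rational solvable filtration. In particular, if a knot $K$ with irreducible Alexander polynomial has finite concordance order, then $K\#K$ is rationally $n$-solvable for every $n$. We also obtain, modulo this filtration, a version of Miyazaki's pairing theorem that assumes neither fiberedness nor a ribbon disc.
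\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in $S^3$ is called \emph{anisotropic} if its rational Alexander module has no nonzero submodule on which the Blanchfield pairing vanishes; see~\cite{Gordon}. This holds whenever $\Delta_K$ is irreducible, or more generally a product of distinct irreducible symmetric polynomials. We call $K$ \emph{admissible} if in addition no root of $\Delta_K$ is a root of unity, and we write $\C_a$ for the subgroup of the topological concordance group $\C$ generated by admissible knots. For example, $\C_a$ contains Miller's amphichiral knots of large 4-genus~\cite{Miller}.

The algebraic concordance group is $\Z^\infty\oplus\Z_2^\infty\oplus\Z_4^\infty$~\cite{Levine}, but the only known torsion in $\C$ comes from negative amphichiral knots. Whether there is torsion of any other order is a basic open problem; see~\cite[Question 6.1]{KS}. Livingston and Naik~\cite{LN} used Casson--Gordon invariants to show that many knots of algebraic order four have infinite order, and Cochran, Harvey and Leidy~\cite{CHL2} found 2-torsion throughout the solvable filtration of Cochran, Orr and Teichner~\cite{COT}. We show that for knots in $\C_a$ the rational solvable filtration, taken as a whole, sees no other torsion.

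Conventions for this filtration vary, so we fix ours. Write $M_K$ for the zero surgery on $K$ and $\pi^{(n)}$ for the \emph{rational} derived series of a group $\pi$. An \emph{$n$-solution} for $K$ is a compact connected oriented 4-manifold $W$ with $\partial W=M_K$ such that $H_1(M_K;\Z)\to H_1(W;\Z)$ is an isomorphism and, with $\pi=\pi_1(W)$ and $2r=b_2(W)$, there are classes
\[
\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\Q[\pi/\pi^{(n)}])\quad\text{with}\quad\lambda(\ell_i,\ell_j)=0,\quad\lambda(\ell_i,d_j)=\delta_{ij}.
\]
Here $\lambda$ is the equivariant intersection form. Knots with an $n$-solution are \emph{rationally $n$-solvable}. They form a subgroup $\F_n$ of $\C$, and we put $\F_\infty=\bigcap_n\F_n$. Because of the integral condition on $H_1$, knots in $\F_1$ are algebraically slice. The Blanchfield and signature obstructions of~\cite{COT} vanish at every order for knots in $\F_\infty$.

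\begin{thm}\label{thm:main}
The group $\C_a$ has the following properties.
\begin{enumerate}
\item Let $n\geq1$ and $K\in\C_a$. If some nonzero multiple of $K$ lies in $\F_{n+1}$, then $K\#K$ lies in $\F_n$.
\item $\C_a/(\C_a\cap\F_\infty)\cong\Z^\infty\oplus\Z_2^\infty$.
\end{enumerate}
\end{thm}

More precisely, Proposition~\ref{prop:theta} gives for each $n\geq1$ a homomorphism from $\C_a$ to a direct sum of copies of $\Z$ and $\Z_2$ whose kernel contains $\C_a\cap\F_{n+1}$ and is contained in $\F_n$.

A simple root of $\Delta_K$ on the unit circle makes the signature function jump, which cannot happen for a knot of finite order. We therefore obtain the following, in either the smooth or the topological category.

\begin{cor}\label{cor:torsion}
Suppose that $\Delta_K$ is a product of distinct irreducible symmetric polynomials. If $K$ has finite concordance order, then $K\#K$ is rationally $n$-solvable for every $n$.
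\end{cor}

Miyazaki~\cite{Miyazaki} proved that if a connected sum of fibered knots with irreducible Alexander polynomials is ribbon, then its summands cancel in pairs. His work also rules out fibered knots of finite order greater than two, assuming the slice-ribbon and smooth Poincar\'e conjectures; see Agol and Ren~\cite{AR}. The next corollary has a weaker conclusion than his pairing theorem, but it applies to any slice disc and to knots that need not fiber.

\begin{cor}\label{cor:pairs}
Let $K_1,\dots,K_r$ have irreducible noncyclotomic Alexander polynomials. If $K_1\#\cdots\#K_r$ is topologically slice, then the indices can be partitioned into pairs $\{i,j\}$ with $K_i\#K_j\in\F_\infty$.
\end{cor}

It is conjectured that if $K\#J$ is slice and $\Delta_K$ and $\Delta_J$ are coprime, then $K$ and $J$ are slice. M.~H.~Kim, S.-G.~Kim and T.~Kim~\cite{KKK} showed that their order $n$ von Neumann $\rho$-invariants vanish, provided that both knots are already known to be $n$-solvable. In our setting we can construct the solutions themselves.

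\begin{cor}\label{cor:coprime}
Let $K$ be any knot, and let $J$ be a connected sum of admissible knots with $\Delta_J$ coprime to $\Delta_K$. If $K\#J$ is topologically slice, then $K$ and $J$ lie in $\F_\infty$.
\end{cor}

These results do not settle the torsion problem in $\C$. They say nothing about the structure of $\F_\infty$, and they leave open the following questions. The last is a version of Gordon's question on the origin of 2-torsion, which is discussed in~\cite{Miller}.

\begin{quest}
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold for all of $\C$?
\item Does it hold for the integral solvable filtration?
\item Is every element of order two in $\C_a/(\C_a\cap\F_\infty)$ represented, modulo $\F_\infty$, by a negative amphichiral knot?
\end{enumerate}
\end{quest}

\begin{remark}
The usual difficulty with a long connected sum is that it has very many metabolizers. We show that those coming from 4-manifolds only match pieces of the summands in pairs. The input is the congruence between Casson--Gordon signatures and the linking form, which is also the basis of~\cite{LN}. To reach every level of the filtration we need the same statement in solvable covers, where the boundary has infinitely many components. There we use random characters and the signatures of the resulting traces. That argument builds on the use of amenability and Strebel's theorem by Cha and Orr~\cite{ChaOrr}.
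\end{remark}

\section{Proof of Main Result}

The proof is organized around the following kind of subspace.

\begin{defn}
Let $\{A_l\}$ be a family of finite-dimensional symplectic vector spaces over $\Q$, which we call \emph{legs}. A subspace $P$ of the orthogonal sum $\bigoplus_lA_l$ is a \emph{wiring} if there are orthogonal decompositions $A_l=\bigoplus_{l'\neq l}U_{ll'}$ such that $P$ is the sum, over unordered pairs $\{l,l'\}$, of graphs of anti-isometries $U_{ll'}\to U_{l'l}$. The nonzero graphs are its \emph{wires}, and $U_{ll'}$ and $U_{l'l}$ are the \emph{ends} of the wire joining $l$ and $l'$.
\end{defn}

Note that a wiring satisfies $P=P^\perp$.

\begin{exl}
Give $(K_1\#K_2)\#(-K_1)\#(-K_2)$ its standard ribbon disc, and take the Alexander modules of the three displayed summands as legs. The kernel of the map to the Alexander module of the disc is a wiring, in which the first leg is joined to each of the other two.
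\end{exl}

\subsection{Background results}

Let $\Lambda=\Q[t^{\pm1}]$ and $A(K)=H_1(M_K;\Lambda)$, and let $A_\Z(K)\subset A(K)$ be the integral Alexander module. Expand a value $\Bl(a,b)\in\Q(t)/\Lambda$ of the Blanchfield pairing as a Laurent series in $t$ and as a Laurent series in $t^{-1}$, and let $\langle a,b\rangle$ be the difference of the constant terms. This is a $t$-invariant symplectic form on $A(K)$. It determines $\Bl$ and agrees up to sign with Milnor's duality pairing~\cite{Trotter,Litherland}. In particular, a submodule is isotropic for one pairing exactly when it is isotropic for the other.

We identify $A(K\#J)$ with $A(K)\oplus A(J)$. We identify $A(-K)$ with $A(K)$, carrying the negated form, so that the standard disc for $K\#-K$ kills the diagonal.

Recall that a poly-torsion-free-abelian (PTFA) group $\Gamma$ is amenable and that $\Q\Gamma$ has a skew field of fractions $\K$. The groups $\pi/\pi^{(n)}$ are PTFA.

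\begin{thm}[{\cite[Sections 2 and 4]{COT}, \cite{CHL}}]\label{thm:cot}
Let $W$ be an $n$-solution for $K$, and let $\Gamma$ be a nontrivial PTFA quotient of $\pi/\pi^{(n)}$, where $\pi=\pi_1(W)$.
\begin{enumerate}
\item The exterior $X_K$ and the manifold $M_K$ are $\K$-acyclic, and the classes $\ell_i,d_i$ form a basis of $H_2(W;\K)$.
\item The $\K/\Q\Gamma$-valued Blanchfield pairing vanishes on the kernel of $H_1(M_K;\Q\Gamma)\to H_1(W;\Q\Gamma)$.
\item For $\Gamma=\Z$ this kernel is a Lagrangian submodule $P(W)\subset A(K)$.
\end{enumerate}
\end{thm}

The proofs are unaffected by our conventions. For instance, in (2) the pairing of two boundaries $\partial u,\partial u'$ is, up to sign, the $\K$-valued intersection number of $u$ and $u'$. Subtracting a $\Q\Gamma$-linear combination of the $\ell_i$ and $d_i$ from $u$ makes it zero over $\K$.

A \emph{trace} on a group is a positive definite class function $\tau$ with $\tau(1)=1$. It determines a unitary representation generating a finite von Neumann algebra $\mathcal M_\tau$. A trace on the fundamental group of a closed oriented 3-manifold $M$ thus gives a $\rho$-invariant $\rho(M,\tau)\in\mathbb R$ of the signature operator. This number is affine in $\tau$.

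\begin{thm}[\cite{PS}]\label{thm:aps}
If $W$ is a compact oriented 4-manifold and $\tau$ is a trace on $\pi_1(W)$, then $\rho(\partial W,\tau)=\sign_\tau(W)-\sign(W)$. Here $\sign_\tau(W)$ is the von Neumann signature of the intersection form with coefficients in $\mathcal M_\tau$.
\end{thm}

The topological case follows from the smooth one, since $W$ becomes smoothable after connected sum with a closed simply connected manifold~\cite{FQ}.

We only use traces on $\pi_1(M_K)$ that factor through $A_\Z(K)\rtimes\Z$ and vanish outside $A_\Z(K)$, and we regard them as $t$-invariant functions on $A_\Z(K)$. For such traces,
\begin{equation}\label{eq:add}
\rho(M_{K\#J},\tau)=\rho(M_K,\tau|_{A_\Z(K)})+\rho(M_J,\tau|_{A_\Z(J)}).
\end{equation}
Indeed, the standard cobordism between these manifolds~\cite{COT2} is homotopy equivalent to the union of $M_K$ and $M_J$ along a meridian. Its second homology, twisted or not, comes from the boundary.

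Finally we recall the Casson--Gordon signatures~\cite{CG}. Let $K$ have genus $g$, and let $q$ be an odd prime not dividing the leading coefficient of $\Delta_K$. Then $A_\Z(K)\otimes\Z_{(q)}$ is a self-dual $\Z_{(q)}$-lattice in $A(K)$~\cite{Trotter}. Let
\[
e\colon\Q\longrightarrow\Q/\Z_{(q)}\cong\Z[1/q]/\Z\subset S^1
\]
be the projection onto the roots of unity of $q$-power order. Each $x\in A(K)$ gives a character $\chi_x(a)=e(\langle x,a\rangle)$. Its restriction to $A_\Z(K)$ has finite order and is invariant under $t^m$ for some $m>0$. We call such an $m$ a \emph{period} of $x$, and define
\[
\tau_x(a)=\frac1m\sum_{i=0}^{m-1}\chi_x(t^ia),\qquad f_K(x)=\rho(M_K,\tau_x).
\]

The $m$-fold cyclic cover $M_m$ of $M_K$ has $H_1(M_m)=\Z\oplus A_\Z(K)/(t^m-1)$. For $\omega\in S^1$, let $\sigma_m(x,\omega)$ be the Atiyah--Patodi--Singer invariant of $M_m$ with the character $(\omega,\chi_x)$. For $x,y$ of period $m$, the linking pairing of the corresponding characters is, up to a fixed inversion, the symmetric bimultiplicative form
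\[
\beta_m(x,y)=e(\langle x,(t^m-1)y\rangle).
\]
We need three standard facts.

\begin{enumerate}
\item[(a)] We have $m(f_K(x)-f_K(y))=\int_{S^1}(\sigma_m(x,\omega)-\sigma_m(y,\omega))\,d\omega$, where $d\omega$ has total mass one. This holds because $\tau_x$ is the average over $\omega$ of the normalized characters of the induced representations.

\item[(b)] We have $\exp(2\pi i\,\sigma_m(x,\omega))=\beta_m(x,x)^{\pm2}$, with a fixed sign. Indeed, $\sigma_m$ modulo $\Z$ is a bordism invariant, and $\Omega_3(\Z_{q^j}\times\Z)\cong\Z_{q^j}$ is generated by a lens space and detected by the self-linking of the character. Compare~\cite{CG,LN}.

\item[(c)] The function $\omega\mapsto\sigma_m(x,\omega)$ is a step function. Away from $\omega=1$, it jumps only at roots of the order $\Delta_{m,x}$ of $H_1(M_m;\overline\Q[T^{\pm1}])$, twisted by $\chi_x$. Each such jump is an integer of absolute value at most twice the multiplicity of the root~\cite{FL,Litherland}. Since $\chi_x$ has $q$-power order, reduction at a prime over $q$ shows that $\Delta_{m,x}\neq0$. The module is therefore finite-dimensional, and so it is spanned by the twisted homology of a capped Seifert surface. Hence $\deg\Delta_{m,x}\leq2g$.
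\end{enumerate}

\subsection{Signatures force wirings}

The integral in (a) destroys the congruence in (b). Our first lemma recovers it by Galois conjugation. Call $q$ \emph{large} for $K$ if it is as above and $q>(8g+1)^{4g}+1$.

\begin{lem}\label{lem:nondeg}
Suppose that no root of $\Delta_K$ is a root of unity and that $q$ is large for $K$. If $y\in A(K)$ satisfies $f_K(c+sy)=f_K(c)$ for all $c\in A(K)$ and $s\in\Q$, then $y=0$.
\end{lem}

\begin{proof}
We first claim that if $a,b\in A(K)$ have period $m$ and $f_K(ka)=f_K(kb)$ for all integers $k$, then $\beta_m(a,a)=\beta_m(b,b)$.

Put $\xi=(\beta_m(a,a)/\beta_m(b,b))^2$. Let $\mathcal S$ be the set of products $\prod_\theta\theta^{j_\theta}$ with $|j_\theta|\leq4g$, where $\theta$ runs through the roots of $\Delta_{m,a}$ and the roots of $\Delta_{m,b}$. Then $|\mathcal S|\leq(8g+1)^{4g}$. For $k$ prime to $q$, choose $\gamma_k\in\operatorname{Gal}(\overline\Q/\Q)$ that raises each root of unity of $q$-power order to its $k$th power. It carries $\Delta_{m,a}$ to $\Delta_{m,ka}$ and $\Delta_{m,b}$ to $\Delta_{m,kb}$.

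A step function $\sigma$ with initial value $\sigma_0$ and integer jumps $j_\theta$ at points $\theta\in S^1$ satisfies
\[
\exp\Big(2\pi i\int_{S^1}\sigma\Big)=\exp(2\pi i\sigma_0)\prod_\theta\theta^{-j_\theta}.
\]
By (a)--(c), the equation $f_K(ka)=f_K(kb)$ therefore gives $\xi^{k^2}\in\gamma_k(\mathcal S)$. Applying $\gamma_k^{-1}$, we find that $\xi^k\in\mathcal S$. If $\xi\neq1$, this gives at least $q-1$ distinct elements of $\mathcal S$, which is impossible. Since $q$ is odd, the claim follows.

Now fix $j\geq0$ and $b\in A_\Z(K)$, and let $m$ be a period of $y'=y/q^j$. By hypothesis $t^m-1$ is invertible on $A(K)$, and $c=(t^m-1)^{-1}b$ also has period $m$. Applying the claim to $(c+y',c)$ and to $(y',0)$ gives $\beta_m(y',c)=1$. In other words, $\langle y,b\rangle\in q^j\Z_{(q)}$. This holds for all $j$ and $b$, so $y=0$.
\end{proof}

For the rest of this subsection, let $J=J_1\#\cdots\#J_r$ be a sum of admissible knots, and let $Z$ be an $(n+1)$-solution for $J$, with $n\geq1$ and $\pi=\pi_1(Z)$. Let $\psi\colon\pi\to\Gamma$ be a surjection onto a nontrivial PTFA group such that
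\[
\pi^{(n)}\subset\ker\psi\qquad\text{and}\qquad\psi(\pi_1(M_J))\text{ is cyclic.}
\]
Then $\Gamma=N\rtimes\langle\mu\rangle$, where $N=[\Gamma,\Gamma]$ and $\mu$, the image of the meridian, has infinite order. The boundary of the $\Gamma$-cover of $Z$ consists of copies of the infinite cyclic cover of $M_J$, indexed by $N$. Thus
\[
\A:=H_1(M_J;\Q\Gamma)=\Q\Gamma\otimes_\Lambda A(J)=\bigoplus_{w\in N}\bigoplus_{i=1}^r wA(J_i).
\]
We take the spaces $A_l=wA(J_i)$, for $l=(w,i)$, as legs. The orthogonal sum of their forms is a $\Gamma$-invariant form $\langle\,,\rangle$ on $\A$. Write $\A_\Z=\bigoplus_wwA_\Z(J)$, and let $P$ be the kernel of $\A\to H_1(Z;\Q\Gamma)$.

The subspace $P$ is isotropic. To see this, note that the Blanchfield pairing of $\sum wa_w$ and $\sum w'b_{w'}$ is $\sum w\Bl(a_w,b_{w'})w'^{-1}$, with $t=\mu$. Expand this in powers of $\mu$ and in powers of $\mu^{-1}$, and subtract the coefficients of $1\in\Gamma$. The result is $\sum_w\langle a_w,b_w\rangle$, which vanishes on $P$ by Theorem~\ref{thm:cot}(2).

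Fix a prime $q$ that is large for every $J_i$, and an integer $j\geq0$. Consider a $\Q$-subspace $E\subset\A$ containing $P$, together with a homomorphism $\chi\colon E\to e(\Q)$ that is trivial on $P$ and satisfies $\chi^{q^j}=1$ on $E\cap\A_\Z$. Extending $\chi$ by zero gives a function $\varphi\colon\A\to\mathbb C$. Let $\Omega$ be the set of all such functions. The defining conditions are closed under pointwise limits, and each $\varphi(a)$ is confined to a finite set depending on $a$. So $\Omega$ is a compact metrizable space on which $\Gamma$ acts.

\begin{lem}\label{lem:vanish}
Let $\nu$ be a $\Gamma$-invariant probability measure on $\Omega$, and put $\tau(a)=\int\varphi(a)\,d\nu(\varphi)$ for $a\in A_\Z(J)$. Then $\rho(M_J,\tau)=0$.
\end{lem}

\begin{proof}
Put $H=H_1(Z;\Q\Gamma)=H_1(\ker\psi;\Q)$, regarded as a discrete group. Choose $\varphi=(E,\chi)$ according to $\nu$. Then extend $\chi$ from $E/P$ to a character $\eta\colon H\to S^1$, using the Haar measure on the coset of all extensions. The resulting random character has $\Gamma$-invariant law. Its expectation, extended by zero outside $\ker\psi$, is a trace on $\pi$ that restricts to $\tau$ on the boundary. We call this trace $\tau$ as well. It factors through $\pi/\pi^{(n+1)}$.

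Let $R_\eta$ be the representation of $\pi$ on $\ell^2\Gamma$ induced from $\eta$. The direct integral of the $R_\eta$ generates $\mathcal M_\tau$, and $\tau$ is the expectation of any one diagonal matrix coefficient.

We claim that a square matrix $B$ over $\Z\pi$ whose augmentation is invertible modulo $q$ is injective over $\mathcal M_\tau$. By Strebel's theorem~\cite{Strebel}, $B$ is injective over $\Z_q\Gamma$. If $\eta$ takes values in $e(\Q)$, then reducing the entries of $R_\eta(B)$ at the prime over $q$ gives the matrix of $B$ over $\Z_q\Gamma$. In that case $R_\eta(B)$ is injective on finitely supported vectors.

Now fix $\varphi$ and a finite subset of $\Gamma$. Injectivity on vectors supported in that subset is the nonvanishing of one of finitely many minors. These involve only the restriction of $\eta$ to a finitely generated subgroup of $H$. Since $H/(E/P)$ is torsion-free, this restriction is uniformly distributed on a coset of a connected torus. Since $e(\Q)$ is divisible, the coset contains a character with values in $e(\Q)$. So one of the minors is a nonzero real analytic function on the coset. It follows that, almost surely, $R_\eta(B)$ has no nonzero finitely supported vector in its kernel.

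We finish the claim with Elek's F\o lner argument~\cite{Elek}. The operator $R_\eta(B)$ has finite propagation. For a finite set $F\subset\Gamma$, let $\partial F$ be its boundary, thickened by a sufficiently large fixed amount. A kernel vector that vanishes on $\partial F$ can be truncated to a finitely supported kernel vector, and hence vanishes on $F$. The restrictions to $F$ of kernel vectors therefore form a space of dimension at most $C|\partial F|$, where $C$ is the size of $B$. If $p$ is the projection onto the kernel, then summing its diagonal entries over $F$ gives $\tau(p)|F|\leq C|\partial F|$. As $\Gamma$ is amenable, $\tau(p)=0$.

Apply the claim to the boundary matrices of a finite chain complex for the pair $(Z,\text{meridian})$, using square submatrices of maximal size that are invertible modulo $q$. Each boundary matrix has $\tau$-rank at least the rank of its augmentation over $\Z_q$. The integral homology of the pair is free of rank $b_2(Z)$ and concentrated in degree two, so
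\[
\dim_\tau H_2(Z;\mathcal M_\tau)\leq b_2(Z).
\]
The classes $\ell_i,d_i$ span a nonsingular metabolic form of exactly this dimension. Hence $\sign_\tau(Z)=0$, and likewise $\sign(Z)=0$. Theorem~\ref{thm:aps} completes the proof.
\end{proof}

\begin{prop}\label{prop:wiring}
The kernel $P\subset\A$ is a wiring.
\end{prop}

\begin{proof}
By symmetry it suffices to study a leg $l=(1,i)$. Anisotropy gives $P\cap A_l=0$, and the same holds for every leg. So for each $l'\neq l$ the space $P\cap(A_l\oplus A_{l'})$ is the graph of an anti-isometry $U_{ll'}\to U_{l'l}$ between subspaces of the two legs. Since $P$ is isotropic, the spaces $U_{ll'}$ for different $l'$ are mutually orthogonal. It is enough to show that they span $A_l$: then $P$ contains a wiring, and being isotropic it equals that wiring. So let $y\in A_l$ be orthogonal to every $U_{ll'}$. We will show that $y=0$.

Let $L=P^\perp\subset\A$. From $P\subset L$ we get $L^\perp\subset L$. Thus $L^\perp\cap A_l$ is an isotropic submodule of $A_l$, and so it is zero. Equivalently, $L$ projects onto $A_l$. Choose a linear section $s\colon A_l\to L$ of this projection, and a finite set $S\subset N$ containing $1$ such that the image of $s$ lies in $\bigoplus_{w\in S}wA(J)$.

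Give the elements of $N$ independent uniform labels in $[0,1]$. Let $D$ be the set of $w\in N$ whose label is the largest in $wSS^{-1}$. The law of $D$ is $N$-invariant, the sets $wS$ for $w\in D$ are pairwise disjoint, and $p=\Pr[1\in D]$ is positive. For $c\in A_l$ define
\[
E_D=P+\sum_{w\in D}wA_l,\qquad\chi_{D,c}(a)=e\Big(\sum_{w\in D}\langle ws(c),a\rangle\Big)\quad(a\in E_D).
\]
The sum has finitely many nonzero terms for each $a$. For $j$ sufficiently large, depending on $c$, this gives a random element $\varphi_{D,c}\in\Omega$ with $N$-invariant law.

We compare $\varphi_{D,c}$ and $\varphi_{D,c+y}$ on a leg $l'=(1,i')$. If $l'=l$ and $1\in D$, their restrictions are $\chi_c$ and $\chi_{c+y}$. We claim that in every other case the restrictions agree. Take $a\in E_D\cap A_{l'}$ and write $a=a_0+\sum_{w\in D}wb_w$, with $a_0\in P$ and $b_w\in A_l$. Since the sets $wS$ are disjoint,
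\[
\langle ws(c'),a\rangle=\langle c',b_w\rangle\qquad\text{for all }w\in D,\ c'\in A_l.
\]
Hence $b_w=0$ unless $1\in wS$, and this holds for at most one $w\in D$. For that $w$ we have $w^{-1}a-b_w\in P$. The leg $w^{-1}l'$ differs from $l$, so $b_w\in U_{l,w^{-1}l'}$ and $\langle y,b_w\rangle=0$. This proves the claim.

Average the laws of $\varphi_{D,c}$ and $\varphi_{D,c+y}$ over $\mu,\mu^2,\dots,\mu^k$, and take weak limits along a common subsequence. Since $\mu$ normalizes $N$, both limits are $\Gamma$-invariant. By the claim, their traces agree on $A_\Z(J_{i'})$ for $i'\neq i$. On $A_\Z(J_i)$ they are
\[
p\,\tau_c+(1-p)\tau'\qquad\text{and}\qquad p\,\tau_{c+y}+(1-p)\tau'
\]
for one and the same trace $\tau'$. Lemma~\ref{lem:vanish}, Equation~\eqref{eq:add} and the fact that $\rho$ is affine now give
\[
p\,\big(f_{J_i}(c+y)-f_{J_i}(c)\big)=0.
\]
This holds for every $c$, and with any rational multiple of $y$ in place of $y$. So $y=0$ by Lemma~\ref{lem:nondeg}.
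\end{proof}

In particular, taking $\Gamma=\Z$, the Lagrangian of any 2-solution for a sum of admissible knots is a wiring of their Alexander modules.

\subsection{Splitting off a summand}

We now show that a splitting of the classical Alexander module is enough to split a solution, at the cost of one level.

\begin{prop}\label{prop:split}
Let $K$ be any knot, let $J$ be a sum of admissible knots, and let $n\geq1$. Suppose that $K\#J$ has an $(n+1)$-solution $W$ with $P(W)=P_K\oplus P_J$, where $P_K\subset A(K)$ and $P_J\subset A(J)$. Then $K\in\F_n$.
\end{prop}

\begin{proof}
The submodule $P_J$ is a Lagrangian, so $J$ is algebraically slice. Push a Seifert surface for $J$ into $B^4$, and glue to its exterior the product of a handlebody with a circle. This gives a 4-manifold $V_J$ with $\partial V_J=M_J$ and with $\pi_1(V_J)=\Z$ generated by the meridian. Over $\Q(t)$ its intersection form is $(1-t)S+(1-t^{-1})S^T$, for $S$ a Seifert matrix, and so is metabolic~\cite[Section 5]{COT2}. The module $H=H_2(V_J;\Lambda)$ is free of rank $b_2(V_J)$, and its form presents the Blanchfield pairing up to sign~\cite[Section 2]{BF}. That is, the dual lattice $H^\#=H_2(V_J,M_J;\Lambda)$ satisfies $H^\#/H\cong A(J)$.

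Write $M_{K\#J}=X_K\cup X_J$ and set
\[
V=W\cup_{X_J}-V_J,\qquad\Gamma=\pi_1(V)/\pi_1(V)^{(n)}.
\]
Then $\partial V=M_K$, the meridian generates $H_1(V;\Z)\cong\Z$, and $b_2(V)=b_2(W)+\rk H$. The map $\pi_1(W)\to\Gamma$ is onto and sends $\pi_1(X_J)$ to a cyclic group $\langle\mu\rangle$. We show that $V$ is an $n$-solution after stabilization.

\smallskip
\emph{Step 1: a wiring dies in $W$.} The double $Z=W\cup_{X_K}-W$ is an $(n+1)$-solution for $J\#-J$. Its Lagrangian contains $P_J\oplus P_J$ and hence equals it. The fold map $Z\to W$ gives a map $\pi_1(Z)\to\Gamma$ to which Proposition~\ref{prop:wiring} applies, so the corresponding kernel $P$ is a wiring.

The map $wa\mapsto a$ carries $P$ into $P(Z)$. Thus for a wire $\{v+w\sigma(v):v\in U\}$ from a leg $(1,i)$ to a leg $(w,i')$, we have $v+\sigma(v)\in P_J\oplus P_J$. By anisotropy, $P_J$ meets the module of each summand trivially. So $i$ and $i'$ cannot index a summand of $J$ and a summand of $-J$. Nor can they be equal, since then $\sigma=-1$, which is not an anti-isometry of the nonzero symplectic space $U$.

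Consequently the wires on the $J$ side form a $\Gamma$-invariant wiring $L\subset\Q\Gamma\otimes_\Lambda A(J)$, each of whose wires has $i\neq i'$. By folding, $L$ maps to zero in $H_1(W;\Q\Gamma)$.

\smallskip
\emph{Step 2: a model lattice.} Choose one wire $\{v+w\sigma(v):v\in U\}$ from each $\Gamma$-orbit of wires in $L$. Its translates by powers of $\mu$ all meet the leg $(1,i)$, so there are finitely many of them, say $k$. Then $w$ commutes with $\mu^k$, the space $U$ is a module over $\Lambda_k=\Q[t^{\pm k}]$, and $\sigma$ is $\Lambda_k$-linear. Summing over the chosen wires gives an orthogonal decomposition
\[
A(J)=\bigoplus\,(\Lambda\otimes_{\Lambda_k}U)\oplus(\Lambda\otimes_{\Lambda_k}\sigma U).
\]
Since $t^k-1$ is invertible on $U$, the linking form on $U$ comes from a rational Seifert matrix. It is therefore presented by a Hermitian form on a free $\Lambda_k$-module $B$, by the formula of~\cite[Section 2]{BF}. With a suitable choice of sign, the lattice
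\[
H_1=\bigoplus\Lambda\otimes_{\Lambda_k}(B\oplus-B)
\]
presents the same linking form on $A(J)$ as $H$ does.

Extend scalars to $\Q\Gamma$, and let $H'\subset H^\#$ and $H_1'\subset H_1^\#$ be the preimages of $L$. We claim that $H_1'$ is hyperbolic, by which we always mean an orthogonal sum of free hyperbolic planes. Because $w$ commutes with $\mu^k$, the map $\gamma\otimes b\mapsto\gamma w\otimes b$ is an isometry of $\Q\Gamma\otimes_{\Lambda_k}B$. So each block of $H_1'$ is isometric to the extension of
\[
\{(b,b')\in B^\#\oplus-B^\#:b-b'\in B\}.
\]
Here the diagonal copy of $B^\#$ is a free Lagrangian with duals in $B\oplus0$. Since $2$ is invertible, the claim follows.

\smallskip
\emph{Step 3: comparison with the model.} Over $\Lambda$, the lattice
\[
G=\{(h,h_1)\in H^\#\oplus-H_1^\#:[h]=[h_1]\in A(J)\}
\]
is unimodular. It is metabolic over $\Q(t)$, since $H$ and $H_1$ are. As $\Lambda$ is a principal ideal domain, $G$ is hyperbolic.

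Over $\Q\Gamma$, consider the submodule $Y=\{(0,h_1,h_1):h_1\in H_1\}$ of the hyperbolic form $G\oplus H_1'$. It is free and isotropic. It has duals in $G$, because $G\to H_1^\#$ is onto. Its orthogonal complement consists of the triples $(h,h_1,h_1)$ with $[h]=[h_1]\in L$, so $Y^\perp/Y\cong H'$. It follows that the sum of $H'$ with $\rk H_1$ hyperbolic planes is hyperbolic, of rank $\rk H+2\rk H_1$.

\smallskip
\emph{Step 4: realization in $V$.} With $\Q\Gamma$ coefficients, a class $h\in H'\subset H_2(V_J,M_J)$ lifts to $H_2(V_J,X_J)\cong H_2(V,W)$. By Step 1 its boundary in $H_1(W)$ vanishes, so it lifts further to $H_2(V)$. Subtract a combination of the classes $\ell_i,d_i$ of $W$ to make the lift orthogonal to all of them. Since $X_J$ is $\K$-acyclic, $H_2(V;\K)$ is the orthogonal sum of $H_2(W;\K)$ and $H_2(-V_J;\K)$. By Theorem~\ref{thm:cot}(1), the corrected lift equals $h$ over $\K$. The corrected lifts therefore have the intersection numbers of $H'$, up to an overall sign.

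Together with the $\ell_i,d_i$ of $W$, Step 3 now supplies the classes that make $V\#(\rk H_1)(S^2\times S^2)$ an $n$-solution for $K$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:pairs} and~\ref{cor:coprime}]
A slice disc exterior $W$ is an $n$-solution for every $n$. In Corollary~\ref{cor:pairs}, $P(W)$ is a wiring by Proposition~\ref{prop:wiring}. The ends of its wires are submodules and each $A(K_i)$ is simple, so the wires match the knots in pairs. Now apply Proposition~\ref{prop:split} to each pair. In Corollary~\ref{cor:coprime}, $P(W)$ splits because the two polynomials are coprime. Hence $K\in\F_\infty$, and $J$ is concordant to $-K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

When $A(K)$ is not simple, one copy of $K$ may be wired to several different summands. We deal with this by gluing solutions together so as to move the ends of the wires.

Fix $n\geq1$. For admissible knots $K_1,\dots,K_r$, call a Lagrangian in $\bigoplus A(K_i)$ \emph{realized} if it is $P(W)$ for some $(n+1)$-solution $W$ of $\#K_i$. Realized Lagrangians are wirings. They include the diagonal in $A(K)\oplus A(-K)$, and they are closed under the following operations.
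\begin{itemize}
\item \emph{Reordering} the legs, by an isotopy of the connected sum.
\item \emph{Mirroring}, which replaces every $K_i$ by $-K_i$ and leaves the subspace unchanged. We write $\overline P$ for the mirror of $P$.
\item \emph{Direct sum}, by gluing two solutions along their surgery solid tori.
\item \emph{Contraction} of a leg $A(K)$ with a leg $A(-K)$, which replaces $P$ by $\{a:(a,b,b)\in P\text{ for some }b\}$.
\end{itemize}
For the last operation, attach the exterior of the standard concordance that removes $K\#-K$. The new kernel contains the stated subspace. That subspace is Lagrangian by linear algebra, so the two are equal.

For a nondegenerate subspace $U\subset A(K)$, let $s_U$ be the automorphism of $A(K)\oplus A(K)$ that exchanges the two copies of $U$ and fixes the two copies of $U^\perp$. Call $U$ \emph{movable} if the graph of $s_U$ in $A(-K)^2\oplus A(K)^2$ is realized. This condition is the same for $K$ and for $-K$. If $U$ is movable, then applying $s_U$ to two legs $A(K)$ of a realized Lagrangian gives another realized Lagrangian, by contraction with this graph.

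\begin{lem}\label{lem:atoms}
For each admissible $K$, the minimal nonzero movable subspaces, which we call the \emph{atoms} of $K$, form an orthogonal decomposition of $A(K)$. In a realized Lagrangian, each end of a wire is a sum of atoms, and the wire carries atoms to atoms.
\end{lem}

\begin{proof}
We first show that an end $U=U_{12}$ of a wire in a realized Lagrangian $P$ is movable. Write the elements of $P\oplus P\oplus\overline P\oplus\overline P$ as $(x,y,x',y')$. Contract so as to impose
\[
x_2=y_2',\qquad y_2=x_2',\qquad\text{and}\qquad x_j=x_j',\quad y_j=y_j'\quad\text{for }j\geq3.
\]
The $U_{1j}$-component of $x_1$ is determined by $x_j$, and similarly for the other three vectors. So the equations force $(x_1,y_1)=s_U(x_1',y_1')$. The resulting Lagrangian is contained in the graph of $s_U$ and hence equals it.

Next let $U,U'\subset A(K)$ be movable, with orthogonal projections $p,p'$. On $A(K)^3$, apply $s_{U'}$ to the first two factors and then $s_U$ to the last two. The graph of the composite is realized, and the composite sends
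\[
(x,0,0)\longmapsto\big((1-p')x,\ (1-p)p'x,\ pp'x\big).
\]
This graph is a wiring. Its ends on the first input leg are $U'^\perp$, $U'\cap U^\perp$ and $U'\cap U$. These three spaces are therefore movable, and they span $A(K)$. The space $A(K)$ itself is movable by reordering. Thus the projections onto movable subspaces commute and form a Boolean algebra, which is finite since $A(K)$ is finite-dimensional. This gives the decomposition into atoms, and shows that every movable subspace is a sum of atoms.

Finally, let $\sigma\colon U_{12}\to U_{21}$ be a wire of $P$, and let $a\subset U_{12}$ be an atom. In $P\oplus P$, apply $s_a$ to the two copies of the first leg. Then $\sigma(a)$ is the end of a wire, and so it is movable. The same reasoning applies to $\sigma^{-1}$, so $\sigma(a)$ is an atom.
\end{proof}

Theorem~\ref{thm:main} will follow from the next proposition.

\begin{prop}\label{prop:theta}
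For each $n\geq1$ there are a direct sum $\mathcal T_n$ of copies of $\Z$ and $\Z_2$ and a homomorphism $\Theta_n\colon\C_a\to\mathcal T_n$ such that
\[
\C_a\cap\F_{n+1}\subset\ker\Theta_n\subset\F_n.
\]
\end{prop}

\begin{proof}
For an atom $a$ of $K$, write $\bar a$ for the same subspace regarded as an atom of $-K$. Call two atoms, of any two admissible knots, \emph{opposite} if a wire of some realized Lagrangian carries one to the other. Write $a\sim b$ if $a$ is opposite to $\bar b$. This relation is reflexive by the diagonal, symmetric by mirroring, and transitive by contraction. It is also preserved by $a\mapsto\bar a$. Let $\mathcal T_n$ be the abelian group generated by the equivalence classes, with the relations $[a]+[\bar a]=0$. It is a direct sum of copies of $\Z$ and $\Z_2$.

For admissible $K_1,\dots,K_r$, define $\Theta_n(\#K_i)$ to be the sum of the classes of all atoms of all the $K_i$. If $\#K_i\in\F_{n+1}$, then Lemma~\ref{lem:atoms} matches these atoms in opposite pairs, and the sum is zero. In particular it is zero when $\#K_i$ is slice. So $\Theta_n$ is a well-defined homomorphism on $\C_a$, and it vanishes on $\C_a\cap\F_{n+1}$.

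Now suppose that $\Theta_n(\#K_i)=0$. Then the atoms of $K_1,\dots,K_r$ can be matched in opposite pairs. For each pair, choose a realized Lagrangian with a wire joining the two atoms. Take the direct sum of all these Lagrangians and of the diagonals in $A(K_i)\oplus A(-K_i)$ for $1\leq i\leq r$. Call the legs $A(K_i)$ of these diagonals the \emph{targets}.

For each atom $a$ of each $K_i$, apply $s_a$ to the $i$th target and the leg carrying the chosen copy of $a$. These exchanges act on mutually orthogonal subspaces, so they do not interfere. The result is a realized Lagrangian $P$ in which all the atoms of the targets are wired to one another. Thus $P$ contains a Lagrangian of the sum of the targets, and so it splits as the sum of that Lagrangian and a Lagrangian of the remaining legs. Proposition~\ref{prop:split} gives $\#K_i\in\F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
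If a nonzero multiple of $K$ lies in $\F_{n+1}$, then $\Theta_n(K)$ is torsion. Hence $\Theta_n(K\#K)=0$ and $K\#K\in\F_n$. This proves (1).

For (2), Proposition~\ref{prop:theta} shows that the maps $\Theta_n$ together embed the countable group $G=\C_a/(\C_a\cap\F_\infty)$ in $\prod_n\mathcal T_n$. So the torsion subgroup $T$ of $G$ has exponent at most two, and $G/T$ embeds in a product of copies of $\Z$. A countable subgroup of such a product is free~\cite{Specker}. Therefore $G$ is the direct sum of a free abelian group and a $\Z_2$-vector space.

Both summands have infinite rank, as can be seen in the algebraic concordance group. The twist knots with polynomials $at-(2a-1)+at^{-1}$, for $a\geq2$, are admissible and have independent signature functions. The amphichiral 2-bridge knots with polynomials $a^2t-(2a^2+1)+a^2t^{-1}$, for $a\geq1$, are admissible and have order two. Their polynomials are distinct and irreducible, so they are independent over $\Z_2$.
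\end{proof}

\begin{remark}
The two halves of admissibility play different roles. The absence of roots of unity is what makes the signature function nondegenerate in Lemma~\ref{lem:nondeg}. Anisotropy provides the section $s$ in Proposition~\ref{prop:wiring}, which lets us prescribe a character independently on a sparse set of legs. This is why that proposition determines the kernel over $\Q\Gamma$ itself, and not just over a localization. The dual classes in Proposition~\ref{prop:split} depend on this exact statement.
\end{remark}

\begin{thebibliography}{COT04}

\bibitem[AR26]{AR} I.~Agol and Q.~Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[BF15]{BF} M.~Borodzik and S.~Friedl, \emph{The unknotting number and classical invariants, I}, Algebr. Geom. Topol. 15 (2015), 85--135.

\bibitem[CG86]{CG} A.~Casson and C.~McA.~Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

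\bibitem[CHL09]{CHL} T.~Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. 13 (2009), 1419--1482.

\bibitem[CHL11]{CHL2} T.~Cochran, S.~Harvey and C.~Leidy, \emph{2-torsion in the $n$-solvable filtration of the knot concordance group}, Proc. Lond. Math. Soc. 102 (2011), 257--290.

\bibitem[CO12]{ChaOrr} J.~C.~Cha and K.~Orr, \emph{$L^2$-signatures, homology localization, and amenable groups}, Comm. Pure Appl. Math. 65 (2012), 790--832.

\bibitem[COT03]{COT} T.~Cochran, K.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

\bibitem[COT04]{COT2} T.~Cochran, K.~Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. 79 (2004), 105--123.

\bibitem[Ele03]{Elek} G.~Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. 35 (2003), 236--238.

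\bibitem[FL96]{FL} M.~Farber and J.~Levine, \emph{Jumps of the eta-invariant}, Math. Z. 223 (1996), 197--246.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Gor81]{Gordon} C.~McA.~Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. 257 (1981), 157--170.

\bibitem[KKK19]{KKK} M.~H.~Kim, S.-G.~Kim and T.~Kim, \emph{Primary decomposition of knot concordance and von Neumann rho-invariants}, arXiv:1911.08084.

\bibitem[KS26]{KS} V.~Krushkal and R.~Stees, \emph{Relative knot concordance}, arXiv:2610.19467.

\bibitem[Lev69]{Levine} J.~Levine, \emph{Invariants of knot cobordism}, Invent. Math. 8 (1969), 98--110.

\bibitem[Lit84]{Litherland} R.~Litherland, \emph{Cobordism of satellite knots}, in Four-manifold theory, Contemp. Math. 35, Amer. Math. Soc., 1984, 327--362.

\bibitem[LN99]{LN} C.~Livingston and S.~Naik, \emph{Obstructing four-torsion in the classical knot concordance group}, J. Differential Geom. 51 (1999), 1--12.

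\bibitem[Mil20]{Miller} A.~N.~Miller, \emph{Amphichiral knots with large 4-genus}, arXiv:2011.09346.

\bibitem[Miy94]{Miyazaki} K.~Miyazaki, \emph{Nonsimple, ribbon fibered knots}, Trans. Amer. Math. Soc. 341 (1994), 1--44.

\bibitem[PS07]{PS} P.~Piazza and T.~Schick, \emph{Bordism, rho-invariants and the Baum--Connes conjecture}, J. Noncommut. Geom. 1 (2007), 27--111.

\bibitem[Spe50]{Specker} E.~Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugal. Math. 9 (1950), 131--140.

\bibitem[Str74]{Strebel} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. 49 (1974), 302--332.

\bibitem[Tro73]{Trotter} H.~Trotter, \emph{On $S$-equivalence of Seifert matrices}, Invent. Math. 20 (1973), 173--207.

\end{thebibliography}
\end{document}
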